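\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\Rot{\mathcal{R}}
\def\ov{\overline}
\def\wt{\widetilde}
\def\dbar{\bar\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\leb}{leb}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\id}{id}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Siegel disks in the Eremenko--Lyubich class]{The boundary of a bounded Siegel disk in the Eremenko--Lyubich class can have positive measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note shows that three pathologies of neutral germs occur for entire functions whose singular values form a bounded set.

\section{Theorems}

\subsection{In short}

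For an entire function $f$, let $S(f)$ be the closure of the set of its critical values and finite asymptotic values. The \emph{Eremenko--Lyubich class} $\B$ consists of the transcendental entire functions for which $S(f)$ is bounded.

\begin{theorem}\label{thm_siegel}
There is a function $f\in\B$, without critical points, that has a bounded fixed Siegel disk $\Delta$ with
\[\leb\partial\Delta>0.\]
Moreover $\partial\Delta$ is hereditarily indecomposable, and $f$ is injective in a neighborhood of $\ov\Delta$.
\end{theorem}

\begin{theorem}\label{thm_cremer}
There is a function $f\in\B$, without critical points, that has a Cremer fixed point without small cycles.
\end{theorem}

\subsection{More details}

A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are either disjoint or nested. It then contains no arc. A \emph{Cremer} point is an irrationally neutral fixed point that is not linearizable. It has \emph{small cycles} if each of its neighborhoods contains another whole cycle.

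The theorems bear on three problems about rational maps and entire functions with finitely many singular values.

\begin{enumerate}
\item \emph{Measure.} Lim proved that the postcritical set of a neutral quadratic polynomial has measure zero \cite{L1}. He asks whether, for a rational map or an entire function with finite $S(f)$, a forward invariant subset of the Julia set on which $f$ is injective must have measure zero \cite[Question~J]{L2}. By theorem~\ref{thm_siegel}, the answer is negative if ``finite'' is replaced by ``bounded''. Biswas constructed a germ with a hedgehog of positive measure, and asked whether this can happen for entire functions \cite{Bis}.

\item \emph{Topology.} Douady and Sullivan conjectured that Siegel disks of rational maps are Jordan domains. See \cite{Zh} for bounded type rotation numbers and \cite{BT} for quadratic polynomials. Ch\'eritat showed that the statement is false for relatively compact Siegel disks of germs \cite{Ch}. By theorem~\ref{thm_siegel}, it is false for bounded Siegel disks in $\B$.

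\item \emph{Small cycles.} P\'erez-Marco found Cremer germs without small cycles \cite{PM}. Geyer proved that small cycles always exist for rational maps and for meromorphic functions with finitely many singular values \cite[Theorem~1.2]{Ge}. By theorem~\ref{thm_cremer}, this does not extend to $\B$.
\end{enumerate}

The maps in \cite{Bis,Ch,PM} are only defined near an invariant compact set. Our task is to obtain the same behavior for entire functions, while keeping all the singular values in a fixed disk. The method creates infinitely many singular values, so it does not answer Lim's question itself, nor the Douady--Sullivan conjecture for rational maps.

\section{Proof}

Like the examples of Handel \cite{Ha} and those of \cite{Bis,Ch,PM}, ours are obtained by successive approximations, in the spirit of Anosov and Katok. Each approximation is an entire function without critical points that has a bounded type Siegel disk. Such a disk is unbounded, a phenomenon that goes back to Herman \cite{He}.

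One step of the construction has three parts. We first modify the map on a compact part of the Siegel disk. A quasiconformal change of coordinates then makes the new map holomorphic outside a small set $Z$. We place $Z$ far away, in a channel that goes to infinity and on which the map is bounded. Finally we approximate by an entire function, in such a way that all new singular values come from the channel.

Here is the notation we use. The disk of center $0$ and radius $r$ is $\D_r$, with $\D=\D_1$, and $\Rot_\alpha(w)=e^{2\pi i\alpha}w$. If $f$ has a Siegel disk $\Delta$ centered at $0$ with rotation number $\alpha$, then $\phi:\D\to\Delta$ is a conformal isomorphism with $f\circ\phi=\phi\circ\Rot_\alpha$. The sets $\phi(\D_r)$, $0<r<1$, are the \emph{subdisks} of $\Delta$.

\subsection{Remark about bounded type rotation numbers}

We need two known results.

\begin{theorem*}[Graczyk, \'Swi\c{a}tek \cite{GS}]
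If a Siegel disk of bounded type is relatively compact in the domain of a holomorphic map, then its boundary contains a critical point.
\end{theorem*}

\begin{theorem*}[Siegel's theorem in perturbative form, see \cite{Ri}]
Let $\beta$ be of bounded type. Let $\ell:\D_\rho\to\C$ be univalent, with $\ell(0)=0$, and set $g=\ell\circ\Rot_\beta\circ\ell^{-1}$. Let holomorphic maps $f_N$ tend to $g$ locally uniformly on $\ell(\D_\rho)$, with $f_N(0)=0$ and $f_N'(0)=e^{2\pi i\beta}$. Then, on any smaller disk and for $N$ large, there are univalent maps $\ell_N$ fixing $0$, conjugating $\Rot_\beta$ to $f_N$, and tending to $\ell$.
\end{theorem*}

\subsection{Admissible maps}

Let $V=\D_M$. The number $M$ is chosen in lemma~\ref{lem_start} and is then fixed.

\begin{definition}
A transcendental entire function $f$ is \emph{admissible} if
\begin{enumerate}
\item $f$ has no critical point and $S(f)\subset V$;
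\item $f(0)=0$ and $f'(0)=e^{2\pi i\alpha}$, where $\alpha$ is an irrational of bounded type;
\item $f$ has a \emph{cut}. This is a curve $\Gamma:[0,+\infty[\to\C$ that starts in $V$, tends to $\infty$ and eventually avoids some open sector with vertex $0$, such that $\ov{f(\Gamma)}$ is contained in $V$ and in the basin of an attracting fixed point.
\end{enumerate}
\end{definition}

A cut is disjoint from the Siegel disk $\Delta$. Its role is to keep $\Delta$ from winding around $V$. By approximating it and erasing loops, we can always take it to be a simple, locally finite polygonal curve. Note also that an admissible map stays admissible when $M$ is slightly decreased.

\begin{lemma}\label{lem_start}
For $M$ large enough, there is an admissible map $f_0$.
\end{lemma}

\begin{proof}
Let $\alpha$ be of bounded type and $B=\{|z-1|\leq1/4\}$. Take a continuous function $P$ on $[0,3/4]\cup B$ with $P(0)=2\pi i\alpha$, with $P=-\log2$ on $B$, and with $\int_0^1e^P$ close to $1$. By Mergelyan's theorem we can replace $P$ by a nearby polynomial with the same value at $0$. Then $f_0(z)=\int_0^ze^P$ is close to $1+(z-1)/2$ on $B$, so it has an attracting fixed point.

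The set $S(f_0)$ is finite, and each of its points is the limit of $f_0$ along a half-line \cite[Chapter~XI]{Ne}. By Fatou's theorem, one of these points is in the attracting basin. For $M$ large, a tail of the corresponding half-line is a cut.
\end{proof}

\subsection{Covering properties}

An entire function $f$ is a covering over $\C\setminus S(f)$, and
\[S(f\circ g)\subset S(f)\cup\ov{f(S(g))}.\]
Assume that $f$ is transcendental and $S(f)\subset\D_m$. Then each component of $\{|f|>m\}$, called a \emph{tract}, is mapped conformally by $\log f$ onto the half-plane $\{\Re\zeta>\log m\}$. Also, $f^{-1}(\D_m)$ is connected. See \cite{EL} and \cite{BFR}.

\begin{lemma}\label{lem_limit}
Let $f$ be a locally uniform limit of admissible maps $f_n$. Then $f$ has no critical point and $S(f)\subset\ov V$. Hence $f$ is affine or belongs to $\B$.
\end{lemma}

\begin{proof}
Since $|f'(0)|=1$, Hurwitz's theorem shows that $f'$ has no zero. Let $B$ be a disk outside $\ov V$ and let $z\in f^{-1}(B)$. For $n$ large, there is a branch of $f_n^{-1}$ on $B$ that sends $f_n(z)$ to $z$, with derivative $1/f_n'(z)$ there. By Koebe's theorem these branches form a normal family. Any limit is a branch of $f^{-1}$ on $B$ through $z$.
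\end{proof}

\subsection{A channel that meets the Siegel disk}

\begin{lemma}\label{lem_far}
If $f$ is admissible, then $\Delta\cap f^{-1}(V)$ is unbounded.
\end{lemma}

\begin{proof}
Assume that this set is contained in $\D_R$. Choose $m<m'<M$ such that $\D_m$ contains $S(f)$ and $\Gamma(0)$.

After its last visit to $\partial\D_m$, the cut has a bounded continuous argument. Its lifts by $\exp$ therefore cross the half-plane $\{\Re\zeta>\log m\}$ from left to right, inside horizontal strips of a fixed height. Hence there is a constant $C_0$ such that, along any path in $\{|w|>m\}\setminus\Gamma$, the argument changes by at most $C_0$.

Let $z\in\Delta$ with $|z|\geq R$, so that $|f(z)|\geq M$. Follow a path in $\Delta$ from $z$ to $0$, up to the first point $z_1$ where $|f(z_1)|=m'$. This part of the path lies in one tract $U$ over $\{|w|>m\}$, and its image avoids $\Gamma$. The point $z_1$ is in the compact set $\ov\D_R\cap\{|f|\geq m'\}$. So $U$ belongs to a finite list and, a branch of $\log f$ being fixed on each tract of the list, $\log f(z_1)$ is bounded. It follows that
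\[|\log f(z)|\leq\log^+|f(z)|+C_1.\]
By Koebe's theorem, the inverse of $\log f:U\to\{\Re\zeta>\log m\}$ is $O((1+|\zeta|)^4)$ on $\{\Re\zeta\geq\log m'\}$. Therefore
\[|z|\leq C_2\,(1+\log^+|f(z)|)^4,\]
and $|f(z)|>|z|$ for all large $z\in\Delta$.

By the theorem of Graczyk and \'Swi\c{a}tek, $\Delta$ is unbounded. It thus contains invariant curves that go arbitrarily far. A point of maximal modulus on such a curve gives a contradiction.
\end{proof}

\begin{lemma}\label{lem_channel}
Let $f$ be admissible, with a simple polygonal cut $\Gamma$. For every $R>0$, the Siegel disk meets an unbounded component of $f^{-1}(V)\setminus(\ov\D_R\cup\Gamma)$.
\end{lemma}

\begin{proof}
Choose $t_0$ such that $\Gamma([t_0,+\infty[)$ avoids $\ov\D_R$, then $R'>R$ such that $\Gamma([0,t_0])\subset\D_{R'}$. By analyticity, $f^{-1}(V)\cap\partial\D_{R'}$ has finitely many components. The open set $f^{-1}(V)$ is connected and contains $0$, so $f^{-1}(V)\setminus\D_{R'}$ has finitely many path components. By lemma~\ref{lem_far}, an unbounded one contains a point $z_0\in\Delta$.

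If this path component avoids $\Gamma$, we are done. Otherwise it contains a path from $z_0$ to $\Gamma$, which first meets $\Gamma$ at a point $\Gamma(t)$ with $t>t_0$. We stop just before that point and continue to infinity along one side of $\Gamma$. This is possible because $\Gamma([t_0,+\infty[)$ lies in the open set $f^{-1}(V)\setminus\ov\D_R$.
\end{proof}

\subsection{The perturbation}

\begin{definition}
A \emph{pattern of order $q$ in $\D_r$} is a triple $(W,X,Y)$. Here $W\subset\D_r$ is a simply connected domain that contains $0$ and is invariant by $\Rot_{1/q}$. The sets $X,Y\subset W$ are non-empty and compact, and
\[\max_X|k|<\min_Y|k|,\]
where $k:W\to\D$ is a Riemann map fixing $0$.
\end{definition}

The next lemma is the inductive step for both theorems. Its proof is given in section~\ref{sec_main}.

\begin{lemma}\label{lem_main}
Let $f$ be admissible, $0<r<1$, $R>0$ and $\eps>0$. There is an integer $q\geq1$ with the following property. For every pattern $(W,X,Y)$ of order $q$ in $\D_r$, there are an admissible map $\wt f$, subdisks $D\Subset D'$ of its Siegel disk $\wt\Delta$, and a homeomorphism $\Phi$ of $\C$ such that, with $\wt\phi=\Phi\circ\phi$:
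\begin{enumerate}
\item $|\wt f-f|<\eps$ and $|\Phi-\id|<\eps$ on $\D_R$, and $\leb\Phi(A)\geq\leb A-\eps$ for all measurable $A\subset\D_R$;
\item $\wt\phi(X)\subset D$, \ $\wt\phi(Y)\subset D'\setminus\ov D$, \ and $\ov{D'}\subset\wt\phi(W)$;
\item every forward orbit of $\wt f$ that is contained in $\phi(\ov\D_r)$ is contained in $\wt\Delta$.
\end{enumerate}
\end{lemma}

We will apply it repeatedly, starting from $f_0$. At each step we take $R$ so large and $\eps$ so small that the maps $f_n$ converge locally uniformly to an entire function $f$. Once $f_n$ is known, we may prescribe a neighborhood of it and force $f$ to lie in that neighborhood. In particular we force $f$ not to be affine.

By lemma~\ref{lem_limit}, $f$ belongs to $\B$ and has no critical point. Moreover $f(0)=0$ and $|f'(0)|=1$.

\subsection{A crooked pattern}

Following Bing \cite{Bin}, call a set $A\subset\C$ \emph{$\eta$-crooked} if for every path $\gamma:[0,1]\to A$ there are $s\leq t$ such that
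\[|\gamma(s)-\gamma(1)|\leq\eta\quad\text{and}\quad|\gamma(t)-\gamma(0)|\leq\eta.\]
A map is $\eta$-crooked if the image of every path in its domain has this property.

For every $\delta>0$ there is a smooth $\delta$-crooked map $\vartheta:[0,1]\to[0,1]$ fixing $0$ and $1$. It is given by Bing's recursion on a fine subdivision: to go from the vertex $i$ to the vertex $j\geq i+3$, go to $j-1$, come back to $i+1$, then go to $j$.

\begin{lemma}\label{lem_pattern}
Let $0<s<r<1$, $q\geq1$ and $\eta>0$. There is a pattern $(W,X,Y)$ of order $q$ in $\D_r$ such that
\begin{enumerate}
\item $\ov\D_s\subset X$, and every point of $W$ is within $\eta$ of $X$;
\item $W\setminus X$ is $\eta$-crooked;
\item $\leb\big(\D_r\setminus(\D_s\cup Y)\big)<\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All objects below are chosen invariant by $\Rot_{1/q}$. Divide the ring $\{s<|w|<r\}$ by a polar grid into cells of diameter less than $\eta/4$. Take a smooth Jordan curve in the ring that surrounds $0$ and meets the interior of each cell, for instance a rapidly oscillating polar graph.

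On a thin tubular neighborhood of this curve, take coordinates $(\theta,u)\in\R/\Z\times[0,1]$ in which $\Rot_{1/q}$ adds $1/q$ to $\theta$. We may assume that the interior of each cell contains a fiber $\{\theta=\text{const}\}$. We may also assume that, for some $\delta>0$, points whose coordinates $\theta$ differ by at most $3\delta$ are $\eta/2$-close.

Let $\vartheta$ be $\delta$-crooked, let $n$ be a large multiple of $q$, and consider the Jordan curve
\[x\in\R/\Z\ \longmapsto\ \big(x+\vartheta(u(x)),\,u(x)\big),\qquad u(x)=\sin^2(\pi nx).\]
We claim that $\theta$, as a map from this curve to $\R/\Z$, is $2\delta$-crooked. Call \emph{lap} a maximal interval of monotonicity of $u$. Along a lap, $\theta$ comes within $1/n$ of every value. This settles the paths whose lifted endpoints are separated by two full laps. For any other path, $x$ varies by at most $2/n$ on the interval between the lifted endpoints. The crookedness of $\vartheta$ then provides two suitable points of that interval, and the path passes through them in the right order.

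A thin annular neighborhood $B_0$ of the curve is therefore $\eta/2$-crooked. It surrounds $0$ and meets the interior of each cell. Apply a homeomorphism that preserves each cell and enlarges a small disk of $B_0$ in it to almost the whole cell. We get an open annulus $B$, bounded by Jordan curves, which is $\eta$-crooked and fills the ring up to measure $\eta/3$.

Let $X_0$ be the bounded component of $\C\setminus B$. Let $X$ be the union of $X_0$ and a finite $\eta$-dense subset of $B$. Take a Jordan domain $W_0$ with $X\subset W_0\Subset X_0\cup B$ and $\leb(\ov{W_0}\setminus X_0)<\eta/3$. Let $Y$ be a non-empty finite union of disjoint closed disks that fills $B\setminus\ov{W_0}$ up to measure less than $\eta/3$.

To define $W$, enlarge these disks slightly and join them to $W_0$ by disjoint tubes in $B$. Do this in the quotient by $w\mapsto w^q$, then lift. The hyperbolic distances in $W$ from $0$ to the points of $X$ are bounded by those in $W_0$. The distance from $0$ to $Y$ tends to infinity as the tubes get thin. So thin tubes give a pattern, and $W\setminus X\subset B$.
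\end{proof}

\subsection{Proof of theorem \ref{thm_siegel}}

Take subdisks $D_0\Subset D_0'$ for $f_0$. Set $A_0=\ov{D_0'}\setminus D_0$ and $a=\frac12\leb A_0$. We build $f_n$ and subdisks $D_n\Subset D_n'$ for $f_n$ such that, with $A_n=\ov{D_n'}\setminus D_n$ and $n\geq1$:
\begin{enumerate}
\item[(a)] $D_{n-1}\Subset D_n$ and $D_n'\Subset D_{n-1}'$;
\item[(b)] $\leb A_n>a$;
\item[(c)] every point of $A_n$ is within $1/n$ of $D_n$;
\item[(d)] $A_n$ is $1/n$-crooked.
\end{enumerate}

Let $\phi$ linearize $f_{n-1}$. Choose $s<r$ such that $\phi(\{s\leq|w|\leq r\})$ lies in the interior of $A_{n-1}$ and has measure greater than $a$. Apply lemma~\ref{lem_main} with $\D_R\supset\ov{D_{n-1}'}$ and a small $\eps<1/(4n)$. This gives $q$. Then use the pattern of lemma~\ref{lem_pattern} with a small $\eta$, and take $f_n=\wt f$, $D_n=D$, $D_n'=D'$.

We have $\wt\phi(\D_s)\subset D_n$ and $D_n'\subset\wt\phi(\D_r)$, which gives (a) for $\eps$ small. Next $\leb A_n\geq\leb\phi(Y)-\eps$, which gives (b) for $\eps$ and $\eta$ small. Finally, for $\eta$ small, $\wt\phi$ sends $\eta$-close points of $\D_r$ to $1/n$-close points. Since $A_n\subset\wt\phi(W\setminus X)$ and $\wt\phi(X)\subset D_n$, this gives (c) and (d).

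Let $\Delta=\bigcup D_n$ and $\Lambda=\bigcap A_n$. By (a) and (c), $\Delta$ is a bounded simply connected domain and $\partial\Delta=\Lambda$. By (b), $\leb\Lambda\geq a$.

By Carath\'eodory's kernel theorem, the normalized Riemann maps of the $D_n$ converge to that of $\Delta$. So the limit map $f$ is conjugate on $\Delta$ to a rotation. This rotation is irrational, since $f$ is transcendental. Hence $\Delta$ is either the Siegel disk of $f$ or one of its subdisks. Subdisks are bounded by analytic curves, which have measure zero. So $\Delta$ is the Siegel disk.

Assume that $\Lambda$ has two subcontinua $C_1$, $C_2$ that meet, with points $x\in C_1\setminus C_2$ and $y\in C_2\setminus C_1$. The interior of $A_n$ contains $\Lambda$. It therefore contains a path from $x$ to $y$ that first stays $1/n$-close to $C_1$, and then stays $1/n$-close to $C_2$. For $n$ large, this path cannot come $1/n$-close to $y$ and later $1/n$-close to $x$. This contradicts (d), so $\Lambda$ is hereditarily indecomposable.

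Lastly, $f_0$ is injective in a neighborhood of $\ov{D_0'}\supset\ov\Delta$. So is $f$, if we force it to be close enough to $f_0$. \qed

\subsection{Proof of theorem \ref{thm_cremer}}

Let $U$ be a closed round disk centered at $0$, contained in the Siegel disk of $f_0$. For an entire map $g$, let $K(g)$ be the compact set of points whose forward orbit is contained in $U$. It depends upper semicontinuously on $g$. We build admissible maps $f_n$, with Siegel disks $\Delta_n$, such that
\begin{enumerate}
\item[(a)] $K(f_n)\subset\Delta_n$;
\item[(b)] for $n\geq1$, some point $z_n$ with $|z_n|<2/n$ is not in $K(f_n)$.
\end{enumerate}

Let $\phi$ linearize $f_{n-1}$. Since $\Delta_{n-1}$ is unbounded, we can choose $r$ such that $\phi(\D_r)$ contains $K(f_{n-1})$ and a point $\phi(x)$ at distance more than $1$ from $U$. Apply lemma~\ref{lem_main}, with $R$ so large and $\eps<1/n$ so small that (1) implies $K(\wt f)\subset\phi(\D_r)$. Then (3) gives (a).

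As for the pattern, let $W$ be $\D_r$ minus $q$ symmetric radial slits that avoid $x$ and end at points $w$ with $|\phi(w)|<1/n$. Let $X=\{x\}$ and let $Y$ be one point close to $\partial W$. The subdisk $D$ contains $\wt\phi(x)\notin U$. It also contains $0$, and omits the images by $\wt\phi$ of the ends of the slits. So the invariant curve $\partial D$ leaves $U$ and meets $\D_{2/n}$. Orbits are dense in this curve, which gives (b).

Let $1\leq j\leq n$. By (a), the only zero of $f_n^j-\id$ in $K(f_n)$ is $0$, and it is simple. By semicontinuity and Hurwitz's theorem, the same holds for every map fixing $0$ that is close enough to $f_n$. For such maps, $z_n$ also leaves $U$.

We force the limit $f$ to be that close to each $f_n$. Then $f'(0)$ is not a root of unity, and $U$ contains no cycle other than $\{0\}$. Points arbitrarily close to $0$ leave $U$, so $f$ is not linearizable. \qed

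\subsection{Proof of lemma \ref{lem_main}}\label{sec_main}

We use the following approximation lemma, proved in the next section.

\begin{lemma}\label{lem_approx}
Let $F$ be a transcendental entire function without critical points, with $S(F)\subset V$. Let $\psi$ be a homeomorphism of $\C$ that is holomorphic outside a closed Jordan disk $Z$, and set $g=F\circ\psi$. Assume that $Z$ is contained in an unbounded domain $O$ with $g(O)\subset V$. Let $K$ be a compact set disjoint from $\ov O$, and let $\Gamma$ be a curve disjoint from $O$ that tends to $\infty$.

Then for every $\eps>0$ there are
\begin{enumerate}
\item a transcendental entire function $\wt f$ without critical points, with $S(\wt f)\subset V$ and $|\wt f-g|<\eps$ on $K$;
\item a curve $\wt\Gamma$ that tends to $\infty$ and eventually avoids an open sector with vertex $0$, with $\wt f\circ\wt\Gamma=g\circ\Gamma$ and $|\wt\Gamma(0)-\Gamma(0)|<\eps$.
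\end{enumerate}
\end{lemma}

\noindent\emph{Choice of the channel.}
Let $\Gamma$ be a simple polygonal cut for $f$. Fix $r<r_1<r_2<r_3<1$ and increase $R$ so that $\phi(\ov\D_{r_3})\subset\D_R$. Increasing $R$ and decreasing $\eps$ further, we may assume the following: for every entire map that is $\eps$-close to $f$ on $\D_R$, a fixed neighborhood of $\ov{f(\Gamma)}$ lies in the basin of an attracting fixed point.

The map $f$ is admissible for some smaller disk $V'\Subset V$. By lemma~\ref{lem_channel}, $\Delta$ meets an unbounded component $O$ of $f^{-1}(V')\setminus(\ov\D_{R+2}\cup\Gamma)$. Take a closed round disk $Z_0\subset\D$ such that $Z=\phi(Z_0)\subset O$. Take a closed round annulus $A$ centered at $0$, each circle of which meets the interior of $Z_0$. It lies outside $\ov\D_{r_3}$. By compactness, there is $n_0$ such that every point of $A$ enters the interior of $Z_0$ in at most $n_0$ iterations of $\Rot_\alpha$.

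\medskip
\noindent\emph{Surgery.}
Fix a smooth function $\chi$ equal to $1$ on the bounded component of $\C\setminus A$ and to $0$ on the unbounded one. Let $g_0$ be holomorphic on $\D$, with $g_0(0)=0$ and $|g_0-\Rot_\alpha|<\delta$. Set
\[G_0=\Rot_\alpha+\chi\cdot(g_0-\Rot_\alpha).\]
For $\delta$ small, $G_0$ is a diffeomorphism of $\D$ with dilatation $1+O(\delta)$, and every point of $A$ still enters $Z_0$ in at most $n_0$ iterations. Let $G=\phi\circ G_0\circ\phi^{-1}$ on $\Delta$ and $G=f$ elsewhere. Then $G=f\circ\Theta$, where $\Theta$ is a diffeomorphism with compact support in $\Delta$.

Define a Beltrami coefficient $\mu$ as follows. If the orbit of $z$ under $G$ first enters $Z$ at time $n\geq0$, let $\mu(z)$ be the Beltrami coefficient of $G^n$ at $z$. If the orbit never enters $Z$, let $\mu(z)=0$; such an orbit never meets $\phi(A)$. Then $G^*\mu=\mu$ outside $Z$. Before entering $Z$, an orbit visits $\phi(A)$ at most $n_0$ times, so $\|\mu\|_\infty=O(n_0\delta)$. This way of bounding the dilatation is that of Shishikura's surgery principle \cite{Sh}.

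Let $\Phi$ be the quasiconformal homeomorphism with coefficient $\mu$ that fixes $0$ and $1$. The map $g=\Phi\circ G\circ\Phi^{-1}$ is holomorphic outside $\Phi(Z)$. Let $\Psi$ be a quasiconformal homeomorphism of $\C$ with coefficient $f^*\mu$. Then
\[g=F\circ\psi,\qquad F=\Phi\circ f\circ\Psi^{-1},\qquad\psi=\Psi\circ\Theta\circ\Phi^{-1}.\]
The function $F$ is transcendental entire, has no critical point, and $S(F)=\Phi(S(f))$. The homeomorphism $\psi$ is holomorphic outside $\Phi(Z)$.

As $\delta\to0$, the map $\Phi$ tends to the identity locally uniformly and in $W^{1,2}_{\mathrm{loc}}$, uniformly with respect to $g_0$. In particular its Jacobian tends to $1$ in $L^1_{\mathrm{loc}}$. We fix $\delta$ so small that, for every $g_0$ as above:
\begin{itemize}
\item $\Phi$ satisfies (1) of lemma~\ref{lem_main}, and $|g-f|<\eps/2$ on $\D_R$;
\item $\phi(\ov\D_r)\subset\wt\phi(\D_{r_1})$, \ $\wt\phi(\ov\D_{r_3})\subset\D_R$, \ and $\Phi(\ov O)\cap\ov\D_{R+1}=\varnothing$;
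\item $V$ contains $\Phi(\ov{V'})$ and $g(\Phi(O))$;
\item $\Phi(\ov{f(\Gamma)})$ lies in the neighborhood of $\ov{f(\Gamma)}$ fixed above.
\end{itemize}
Choose $p/q$ with $|\Rot_{p/q}-\Rot_\alpha|<\delta/2$ on $\D$. This defines $q$.

\medskip
\noindent\emph{Choice of $g_0$.}
Let $(W,X,Y)$ be a pattern of order $q$ in $\D_r$, with Riemann map $k$. Choose numbers
\[\max_X|k|<a<\min_Y|k|\leq\max_Y|k|<a'<a''<1.\]
The function $\log\big(k(w)/(wk'(w))\big)$ is holomorphic on $W$, vanishes at $0$, and is invariant by $\Rot_{1/q}$. By Runge's theorem and averaging, it is a locally uniform limit of invariant polynomials $Q$ with $Q(0)=0$. Set
\[k_Q(w)=k'(0)\,w\,\exp\int_0^w\frac{e^{-Q(s)}-1}{s}\,ds.\]
This entire function vanishes only at $0$. It has no critical point, because $wk_Q'=e^{-Q}k_Q$. It tends to $k$ on $W$. We fix $Q$ such that the inverse branch $\kappa$ of $k_Q$ at $0$ is defined on $\ov\D_{a''}$, and
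\begin{equation}\label{eq_kappa}
X\subset\kappa(\D_a),\qquad Y\subset\kappa(\D_{a'}\setminus\ov\D_a),\qquad\kappa(\ov\D_{a''})\subset W.
\end{equation}
Let $\sigma^t$ be the real-time flow of the vector field $2\pi iwe^{Q(w)}\partial_w$. It commutes with $\Rot_{1/q}$, and $k_Q\circ\sigma^t=\Rot_t\circ k_Q$.

Let $L$ be the compact set of points whose forward trajectory stays in $\ov\D_{r_2}$, and let $w\in L\setminus\{0\}$. At integer times, its trajectory lies in the finite set $k_Q^{-1}(k_Q(w))\cap\ov\D_{r_2}$. So the trajectory is a Jordan curve, on which $|k_Q|$ is constant. The inside of this curve is mapped by $k_Q$ properly and without critical points, hence conformally, onto $\D_{|k_Q(w)|}$.

Let $\rho$ be the maximum of $|k_Q|$ on $L$. It follows that $\rho\geq a''$, that $\kappa$ extends univalently to a neighborhood of $\ov\D_\rho$, and that $L=\kappa(\ov\D_\rho)$. Choose $\rho'>\rho$ with $\kappa(\D_{\rho'})\subset\D_{r_3}$.

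Take $t>0$ such that $\beta=p/q+t$ is of bounded type. Take it so small that, up to time $t$, the flow moves the points of $\ov\D$ by less than $\min(\delta/2,r_2-r_1)$. Set
\[g_0=\Rot_{p/q}\circ\sigma^t.\]
Then $|g_0-\Rot_\alpha|<\delta$, and $g_0\circ\kappa=\kappa\circ\Rot_\beta$ on $\D_{\rho'}$. Since $|g_0^n(w)|=|\sigma^{nt}(w)|$, every orbit of $g_0$ contained in $\D_{r_1}$ starts in $L$.

\medskip
\noindent\emph{Conclusion.}
The disk $\phi(\kappa(\D_{\rho'}))$ is invariant by $G$ and avoids $Z$, so $\mu$ vanishes on it. Hence $\ell=\wt\phi\circ\kappa$ is univalent on $\D_{\rho'}$ and conjugates $\Rot_\beta$ to $g$.

Apply lemma~\ref{lem_approx} to $g$, with the disk $\Phi(Z)$, the domain $\Phi(O)$, the curve $\Phi(\Gamma)$ and $K=\ov\D_{R+1}$. We get entire functions $f_N$ tending to $g$ on $K$. After precomposing them with affine maps that tend to the identity, we have $f_N(0)=0$ and $f_N'(0)=e^{2\pi i\beta}$. For $N$ large, $|f_N-f|<\eps$ on $\D_R$. Moreover $f_N$ is admissible: a cut is given by (2) of lemma~\ref{lem_approx}, since $g(\Phi(\Gamma))=\Phi(f(\Gamma))$.

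By Siegel's theorem, the $f_N$ have linearizing maps $\ell_N$ that tend to $\ell$ in a neighborhood of $\ov\D_\rho$. By \eqref{eq_kappa}, the subdisks $D=\ell_N(\D_a)$ and $D'=\ell_N(\D_{a'})$ satisfy (2) of lemma~\ref{lem_main} for $N$ large.

Assume that (3) fails for infinitely many $N$. The starting points of the offending orbits accumulate at a point whose orbit under $g$ stays in $\phi(\ov\D_r)\subset\wt\phi(\D_{r_1})$. This point belongs to $\wt\phi(L)=\ell(\ov\D_\rho)$. But a fixed neighborhood of that set lies in the Siegel disk of $f_N$ for $N$ large, a contradiction. So we can take $\wt f=f_N$ with $N$ large. \qed

\subsection{Proof of lemma \ref{lem_approx}}

We replace $\psi$ by an entire function $\int e^H$ whose asymptotic values are sent by $F$ into $V$. The function $H$ is built with Cauchy integrals, a classical way to prescribe a tract (see for instance \cite{RRRS}). For Runge approximation with control on critical values, compare \cite{BL}.

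Absorbing an affine map in $F$, we assume that $\psi(z)=z+O(1/z)$ at infinity.

\medskip
\noindent\emph{Widening the channel.}
For a large $b\in\psi(O)$, set $e_b(z)=b(1-e^{-z/b})$. This is a covering of $\C\setminus\{b\}$, and it tends to the identity as $b\to\infty$. Set
\[F_1=F\circ e_b,\qquad j=\psi^{-1}\circ e_b\circ\psi,\qquad O_1=j^{-1}(O).\]
Then $S(F_1)\subset S(F)\cup\{F(b)\}\subset V$ and $F_1\circ\psi=g\circ j$. For $b$ large, $g\circ j$ is close to $g$ on $K$, and $O_1$ contains $Z$ and avoids $K$.

The preimage by $e_b$ of a small disk centered at $b$ is a half-plane. By path lifting, $O_1$ is connected. It contains a half-plane $\{\Re(z/b)>\text{const}\}$. The curve $\Gamma$ has a lift by $j$ that starts near $\Gamma(0)$. This lift avoids $O_1$, and $\Re(z/b)$ tends to $-\infty$ along it.

Replace $F$, $O$, $\Gamma$ by $F_1$, $O_1$ and this lift, and rotate the variable. We are reduced to the following situation:
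\begin{itemize}
\item $O$ contains a right half-plane and avoids $K$;
\item $F(w)$ tends to a point of $V$ as $\Re w\to+\infty$;
\item $\Re\Gamma(t)\to-\infty$.
\end{itemize}

\medskip
\noindent\emph{A tract.}
Join $Z$ to the half-plane by an arc in $O$, and thicken it. This gives a simply connected domain $T$ with smooth boundary, such that $Z\subset T$ and $\ov T\subset O$, and which coincides with $\{|\arg z|<\pi/4\}$ outside a compact set.

Let $\omega$ map $T$ conformally onto the right half-plane, fixing $\infty$. By boundary regularity, and by reflection near infinity,
\[|\omega'|\asymp1+|z|,\qquad|2+\omega|\asymp(1+|z|)^2.\]
Set
\[\tau=\omega-\log(2+\omega),\qquad E=e^\tau,\qquad\Omega=\{z\in T\mid\Re\tau(z)>0\}.\]
Multiplying $\omega$ by a large constant, we may assume that $Z\subset\Omega$.

We have $|d\tau/d\omega-1|<1/2$, so $\tau$ is injective. Moreover $\Re\tau\leq-\log2$ on $\partial T$, and $\tau\to\infty$ at infinity. So $\tau$ maps $\Omega$ conformally onto the right half-plane, and its inverse has bounded derivative. Note that $\Re\omega>\log2$ on $\Omega$.

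\medskip
\noindent\emph{The approximating functions.}
Let $h$ be a bounded smooth function on $\C$ that equals $\log\psi'$ outside a compact subset of $\Omega$. Let $\chi$ be a smooth function of $\Re\omega$, with values in $[0,1]$, equal to $0$ for $\Re\omega\leq1/4$ and to $1$ for $\Re\omega\geq1/2$. Extend it by $0$ outside $T$.

Let $\mathcal C$ be the Cauchy transform, so that $\dbar\mathcal Ca=a$ and $\|\mathcal Ca\|_\infty\leq\|a\|_1+2\|a\|_\infty$. For a large integer $N$, set
\[v_N=\mathcal C(E^{-N}\dbar h),\qquad u_N=\mathcal C\big(E^N(1-v_N)\dbar\chi\big),\]
\[H_N=h+\chi E^N(1-v_N)-u_N.\]
Since $\chi=1$ on the support of $\dbar h$, we get $\dbar H_N=0$. So $H_N$ is entire.

On the compact support of $\dbar h$ we have $|E|>1$, so $\|v_N\|_\infty\to0$. On the support of $\dbar\chi$ we have $|E|\leq e^{1/2}/|2+\omega|\leq e^{1/2}/2<1$ and $|\dbar\chi|=O(1+|z|)$, so $\|u_N\|_\infty\to0$. Fix $z_*\notin T$ and define
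\[\psi_N(z)=\psi(z_*)+\int_{z_*}^ze^{H_N}.\]

Below, $C$ denotes constants independent of $N$ and $z$, and $o(1)$ denotes quantities that tend to $0$ as $N\to\infty$, uniformly in $z$. On $\C\setminus\Omega$,
\[|\psi_N'-\psi'|\leq C\chi|E|^N+o(1).\]
A point $z\notin T$ is joined to $z_*$ in $\C\setminus T$ by a path of length at most $C(1+|z|)$. A point $z\in T\setminus\Omega$ is joined to $\partial T$ by the preimage of a horizontal segment of the $\omega$-plane. That segment has length at most $\log|2+\omega(z)|$. Along it, $\Re\tau$ starts at a non-positive value and decreases with speed at least $1/2$, so $\int|E|^N|dz|\leq C/N$. Therefore
\begin{equation}\label{eq_close}
|\psi_N(z)-\psi(z)|\leq o(1)\,(1+|z|)\qquad\text{on }\C\setminus\Omega.
\end{equation}

\medskip
\noindent\emph{Their asymptotic values.}
We claim that, for $N$ large,
\begin{equation}\label{eq_av}
\dist\big(a,\psi_N(\partial\Omega)\big)\leq C/N\qquad\text{for all }a\in S(\psi_N).
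\end{equation}

Use the coordinate $\zeta=N\tau$ on $\Omega$. There $H_N=e^\zeta(1-v_N)+h-u_N$. So there is $\lambda\geq1$, independent of $N$, such that $|e^{-\zeta}H_N-1|<1/10$ for $\Re\zeta>\lambda$. On that half-plane, $\xi=\log H_N$ satisfies $|\xi-\zeta|<1/9$. Hence $|d\xi/d\zeta-1|\leq1/9$ for $\Re\zeta>\lambda+1$. Inverting, we get a univalent map $z=\Xi(\xi)$ on $\{\Re\xi>\lambda+2\}$, with
\[H_N(\Xi(\xi))=e^\xi,\qquad|\Xi'|\leq C/N.\]

Let $\Omega_N=\Xi(\{\Re\xi>\lambda+3\})$. A point of $\Omega\setminus\Omega_N$ has $\Re\zeta\leq\lambda+4$. A horizontal $\zeta$-segment joins it to $\partial\Omega$. In the $z$-plane this path has length at most $C/N$, and $|H_N|\leq C$ along it. So the value of $\psi_N$ at that point is within $C/N$ of $\psi_N(\partial\Omega)$. With \eqref{eq_close}, this also shows that $\psi_N(z)\to\infty$ as $z\to\infty$ outside $\Omega_N$.

Now use $H=e^\xi$ as a local coordinate, and set
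\[J=\frac{d\psi_N}{dH}=\frac{e^H\,\Xi'}{H}.\]
For $\Re\xi\geq\lambda+5/2$, Koebe's theorem gives $|\Xi''/\Xi'|\leq8$, and thus
\begin{equation}\label{eq_J}
\Big|\frac{d\log J}{dH}-1\Big|\leq\frac9{|H|}<\frac12.
\end{equation}
This has two consequences for $z\in\Omega_N$.

\smallskip
(i) \emph{The branch of $\psi_N^{-1}$ through $z$ is defined on the disk of center $\psi_N(z)$ and radius $|J(z)|/8$.} Indeed, on the $H$-disk of radius $1/2$ around $z$, the argument of $J$ differs from its value at the center by at most $3/4$. So $\psi_N$ is univalent there, and the one-quarter theorem applies.

\smallskip
(ii) \emph{We have $\dist(\psi_N(z),\psi_N(\partial\Omega))\leq2|J(z)|+C/N$.} Set $B=e^{\lambda+3}$. If $\Re H>B$ at $z$, move horizontally to the left in the $H$-plane until $\Re H=B$. By \eqref{eq_J}, after a distance $s$ we have $|J|\leq|J(z)|e^{-s/2}$. So $\psi_N$ changes by at most $2|J(z)|$.

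Next, go to the negative axis along a circle centered at $0$, without increasing $\Re H$. Then follow the axis to $-B$. Since $d\psi_N=e^H\,\Xi'\,d\xi$, these two moves change $\psi_N$ by at most $(\pi e^B+1)\,C/N$. The final point is in $\Omega\setminus\Omega_N$, which proves (ii).

\smallskip
Let $\gamma$ be a curve tending to $\infty$ along which $\psi_N$ tends to $a\in\C$. It eventually stays in $\Omega_N$. Moreover $J\to0$ along $\gamma$. Otherwise, by (i) and the uniqueness of lifts, a tail of $\gamma$ would lie in the image of a compact disk by one inverse branch, and would be bounded. Now (ii) gives the estimate for $a$. Since $\psi_N$ has no critical point, \eqref{eq_av} follows.

\medskip
\noindent\emph{End of the proof.}
For $\eta>0$ small, $F$ maps the set
\[T_\eta=\big\{w\ \big|\ |w-\psi(z)|\leq\eta(1+|z|)\text{ for some }z\in\ov T\big\}\]
into a compact subset of $V$. For large $z$, this holds because $\Re w$ is large. For bounded $z$, it follows by compactness from $g(\ov T)\subset V$.

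By \eqref{eq_close} and \eqref{eq_av}, $S(\psi_N)\subset T_\eta$ for $N$ large. So $\wt f=F\circ\psi_N$ is a transcendental entire function without critical points, and $S(\wt f)\subset V$. By \eqref{eq_close}, it tends to $g$ on $K$.

It remains to lift $\Gamma$. This curve avoids $\ov T$ and $\Re\Gamma\to-\infty$. So there is $c\in\,]0,1/4[$ such that, for all $z\in\Gamma$, the disk of center $z$ and radius $2c(1+|z|)$ avoids $T$. The map $\psi$ is univalent on this disk, and $|\psi'|$ is bounded below outside $T$.

By Koebe's theorem, \eqref{eq_close} and Rouch\'e's theorem, the equation $\psi_N(\wt z)=\psi(z)$ has exactly one solution with $|\wt z-z|<c(1+|z|)$, for $N$ large independently of $z$. This solution depends continuously on $z$, and $|\wt z-z|\leq o(1)(1+|z|)$. It traces a curve $\wt\Gamma$ that tends to $\infty$, avoids $T$, starts near $\Gamma(0)$ and satisfies $\wt f\circ\wt\Gamma=g\circ\Gamma$. \qed

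\end{document}
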